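# Optimal transport schemes for flux-limited diffusion: convergence to the entropy solution, error estimates, and sharp scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the JKO scheme for flux-limited gradient flows on $\mathbb R^d$, including the relativistic heat equation, with time step $\tau$, mesh size $\delta\ge0$ and entropic regularization $\varepsilon\ge0$. We prove that it converges strongly in $L^1$ to the unique entropy solution whenever $\tau$, $\varepsilon$ and $\delta/\tau$ tend to zero. Vacuum and discontinuous fronts are allowed. We also prove algebraic error estimates. For bounded BV solutions of the relativistic heat equation that are $L^1$-Lipschitz in time, the error is $O\big((\tau+\delta/\tau+\varepsilon|\log\varepsilon|)^{1/2}\big)$. For this equation on cubic meshes, the conditions $\varepsilon\to0$ and $\delta/\tau\to0$ are necessary.

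## 1. Introduction

### 1.1 The equation and the scheme

Let $\mathbb B$ be the closed unit ball of $\mathbb R^d$. Let $C:\mathbb B\to[0,1]$ be convex and continuous with $C(0)=0$, and set $C=+\infty$ outside $\mathbb B$. Let
$$h(r)=r\log r-r\quad(m=1,\ b=1)\qquad\text{or}\qquad h(r)=\frac{b\,r^m}{m(m-1)}\quad(m>1,\ b>0).$$
Thus $h''(r)=br^{m-2}$. Write $p=h'$. We consider
$$\partial_tu+\operatorname{div}(uw)=0,\qquad w\in\partial C^*(-\nabla p(u)).\tag{1}$$
The *relativistic cost* $C(v)=1-\sqrt{1-|v|^2}$ with $m=1$ gives the relativistic heat equation
$$\partial_tu=\operatorname{div}\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}.\tag{RHE}$$
With $m>1$ it gives the speed-limited porous medium equation. Initial data are taken in $\mathcal P$, the set of probability densities with finite first moment.

For $\delta>0$, a *mesh* is a partition of $\mathbb R^d$ into Borel cells of diameter at most $\delta$, whose volumes have a positive infimum. Each cell contains a chosen node. Let $\pi(x)$ be the node of the cell containing $x$, and let $\Pi$ denote averaging over cells. For $\delta=0$, both $\pi$ and $\Pi$ are the identity. Fix $\tau'\in[\tau,\tau+\delta]$ and put
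$$c(x,y)=C\big((\pi(y)-\pi(x))/\tau'\big).$$

Given a density $\mu$, minimize over Markov kernels $Q(x,dy)$ the functional
$$\mathcal J_\mu(Q)=\int h(\rho)+\tau\iint c(x,y)\,Q(x,dy)\,\mu(x)dx+\tau\varepsilon\iint Q\log Q\,dy\,\mu(x)dx,\tag{2}$$
where $\rho=\int Q(x,\cdot)\mu(x)dx$. The value is $+\infty$ if a required density does not exist, and the last term is absent if $\varepsilon=0$. Denote the optimal $\rho$ by $\mathcal T\mu$. The scheme is
$$\rho^0=\Pi u_0,\qquad \rho^n=\mathcal T\rho^{n-1}.$$

For $\varepsilon=\delta=0$ this is the JKO scheme [14], proposed for (RHE) by Brenier [5]. For $\varepsilon,\delta>0$ it is the scheme that Matthes and Söllner [18] implement, following Peyré [20]. The entropy of their plan $\mu(x)Q(x,y)$ differs from the entropy in (2) by a constant.

### 1.2 Previous results

Andreu, Caselles and Mazón [1] proved that (RHE) is well posed in a class of entropy solutions; see [9, 11] for $m>1$. The characteristic solutions of (RHE) have compact support and discontinuous fronts that move at speed one [2].

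The best convergence theorem for the transport scheme that we know is that of McCann and Puel [19]. It treats $\varepsilon=\delta=0$ on a bounded domain, for data bounded above and *away from zero*. It therefore excludes fronts entering vacuum, and it gives no rate. Caillet and Santambrogio [7] obtained further a priori estimates for that scheme.

Matthes and Söllner [18] let $\varepsilon,\delta\to0$ at *fixed* $\tau$. They note that uniqueness of the limit curve as $\tau\to0$ is unknown. A different, Lagrangian scheme converges in dimension one [21], and recent algorithms are given in [6]. Apart from the abstract Crandall–Liggett bound for the resolvent iteration, which is not a transport scheme, we know of no error estimate for a discretization of (RHE).

More is known for the quadratic cost. The limit $\delta/\tau\to0$ with $\varepsilon=0$ is treated in [12]. The entropic scheme with $\delta=0$ is treated in [8, 4], and [3] gives a Wasserstein rate under convexity along generalized geodesics.

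### 1.3 Results

For a convex function $S$, put
$$G_S(r)=rS'(r)-S(r),\qquad A_S(r)=rS''(r)/h''(r),\qquad A_S(0)=0.$$
Let $\mathcal S$ be the set of convex $S\in C^2[0,\infty)$ such that $S''$ has compact support in $(0,\infty)$.

**Definition.** A nonnegative $u\in C([0,\infty);L^1)$ is an *entropy solution* of (1) if there is a measurable $w:(0,\infty)\times\mathbb R^d\to\mathbb B$ such that, for all $S\in\mathcal S$ and all constant $\xi\in\mathbb B$,
$$\partial_tS(u)+\operatorname{div}\big(S'(u)uw-G_S(u)\xi\big)\le A_S(u)\big(C(\xi)-C(w)\big)\quad\text{in }\mathcal D'.\tag{3}$$

The choices $S(r)=\pm r$ give the continuity equation. Part (iii) below connects this derivative-free definition with the usual one. Put
$$\eta=\tau+\delta/\tau+\varepsilon|\log\varepsilon|,\qquad e_n=\|\rho^n-u(n\tau)\|_{L^1}.$$
Except in Theorem C and Lemmas 1 and 2, we assume $\tau,\varepsilon,\delta/\tau\le1/8$.

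**Theorem A (convergence).** Let $u_0\in\mathcal P$.

(i) There is exactly one entropy solution $u$ with $u(0)=u_0$.

(ii) For every $T$, $\max_{n\tau\le T}e_n\to0$ as $\eta\to0$, uniformly over all meshes.

(iii) If $u_0\in L^\infty\cap BV$, then $w\in\partial C^*(-h''(u)\nabla u)$ a.e. on $\{u>0\}$, where $\nabla u$ is the absolutely continuous part of $Du$. For the relativistic cost, an entropy solution in the sense of Andreu–Caselles–Mazón with datum $u_0\in\mathcal P$ coincides with $u$.

**Theorem B (error estimates).** Let $u_0\in\mathcal P\cap L^\infty\cap BV$.

(i) For (RHE), with $K$ depending only on $d$ and $T$,
$$\max_{n\tau\le T}e_n\le K\Big[(1+\mathrm{TV}(u_0))\sqrt\eta+\sup_{t\le\sqrt\tau}\|u(t)-u_0\|_1\Big].$$
The last term is always $O(\tau^{1/4})$. If $u$ is $L^1$-Lipschitz in time, the whole error is $O(\sqrt\eta)$. This holds, for example, if $u_0$ is the uniform density on a bounded Lipschitz domain.

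(ii) For every $C$ and $h$ as above and compactly supported $u_0$, we have $\max_{n\tau\le T}e_n=O(\eta^\alpha)$, where
$$\alpha=\tfrac14\quad(m=1),\qquad \alpha=\frac1{\max(1,m-1)\max(5,2m-1)}\quad(m>1).$$

**Theorem C (necessity).** Consider (RHE) with $\tau'=\tau$, either without a mesh or on a uniform cubic mesh with cell diameter $\delta$ and nodes at the centres. Let $\tau_j,\delta_j\to0$ and $\varepsilon_j\ge0$. Suppose that $\rho_j^{\lfloor t/\tau_j\rfloor}\to u(t)$ in distributions for every $t>0$ and every compactly supported $u_0\in\mathcal P\cap L^\infty\cap BV$. Then $\varepsilon_j\to0$ and $\delta_j/\tau_j\to0$.

The entropic threshold differs from that of the quadratic cost, where $\tau\varepsilon\to0$ suffices in the normalization (2); see [4]. We do not treat bounded domains, and we do not claim that the exponents in Theorem B are optimal.

The proof uses doubling of variables [15] in Kuznetsov's quantitative form [16]. It has two new ingredients.

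* A discrete version of (3), which needs no regularity of the iterates (Lemma 3). Testing against an arbitrary velocity $\xi$ is in the spirit of Minty's monotonicity method. For the quadratic cost, entropy inequalities were derived from the JKO scheme by a different method in [10].
* A smoothing of $|r-s|$ for which the right-hand sides of two copies of (3) cancel exactly (Lemma 4).

Throughout, $K$ denotes constants independent of the mesh, of $\tau,\varepsilon,\delta$, and of the auxiliary parameters $\lambda,\ell$ introduced below.

## 2. One step of the scheme

Let $\mu\ge0$ be integrable with finite first moment. If $c(x,y)<\infty$, then $v=(\pi(y)-\pi(x))/\tau'$ satisfies
$$v\in\mathbb B,\qquad |y-x-\tau v|\le3\delta.\tag{4}$$
Hence the plans $\mu(x)dx\,Q(x,dy)$ of finite cost are tight and have uniformly bounded first moments.

The functional (2) is finite when $Q(x,\cdot)$ is uniform on $B(x,\tau)$ if $\delta=0$, or on the cell of $x$ if $\delta>0$. For $\delta=0$, its three terms are bounded below and narrowly lower semicontinuous on these plans, so a minimizer exists.

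For $\delta>0$, averaging $Q(x,\cdot)$ over cells does not increase (2), by Jensen's inequality. The averaged plans are dominated by a multiple of $\mu(x)1_{|x-y|\le\tau+3\delta}$, so the direct method applies in the weak topology of $L^1$.

In both cases $\rho=\mathcal T\mu$ is unique, because $h$ is strictly convex. For $\delta>0$ it is constant on cells.

For a minimizer $Q$, define
$$F(x,y)=p(\rho(y))+\tau c(x,y)+\tau\varepsilon\log Q(x,y).$$
On $\{c<\infty\}$ this function takes values in $[-\infty,\infty)$.

**Lemma 1 (optimality).** If $\mathcal J_\mu(Q')<\infty$, then
$$-\infty<F(x,y)\le F(x,y')\qquad\text{for }\mu(x)dx\,Q(x,dy)\,Q'(x,dy')\text{-a.e. }(x,y,y').$$

*Proof.* Let $y''=y'$ if $F(x,y')<F(x,y)$, and $y''=y$ otherwise. Let $Q''(x,\cdot)$ be the conditional law of $y''$. Since $Q''\le Q+Q'$, we have $\mathcal J_\mu(Q'')<\infty$.

The difference quotients of $\mathcal J_\mu$ along $Q+t(Q''-Q)$ are nonnegative. By convexity their integrands decrease as $t\downarrow0$. Monotone convergence gives
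$$\int F(x,y'')\ge\int F(x,y).$$
Here $F(x,y)$ is integrable because $\mathcal J_\mu(Q)$ is finite. Since $F(x,y'')\le F(x,y)$, equality holds almost everywhere. ∎

The next lemma is a version of the contraction principle of Jacobs, Kim and Tong [13]; see also [17]. We give a proof that covers our singular costs.

**Lemma 2 (contraction).** $\int(\mathcal T\mu_1-\mathcal T\mu_2)_+\le\int(\mu_1-\mu_2)_+$.

*Proof.* Let $Q_i,\rho_i,F_i$ correspond to $\mu_i$, and let $U=\{\rho_1>\rho_2\}$. With $\vartheta=(\mu_1\wedge\mu_2)/\mu_1$, the kernel $\vartheta Q_2+(1-\vartheta)Q_1$ has finite $\mathcal J_{\mu_1}$. Apply Lemma 1 to it, and then exchange the indices.

For a.e. $x$ with $\mu_1(x)\mu_2(x)>0$ and $Q_1(x,\cdot)\otimes Q_2(x,\cdot)$-a.e. $(y_1,y_2)$, we obtain
$$F_1(x,y_1)\le F_1(x,y_2),\qquad F_2(x,y_2)\le F_2(x,y_1),\tag{5}$$
and all four values are finite. Add these inequalities. The costs cancel, and $p(\rho_1)-p(\rho_2)$ is positive on $U$ and nonpositive on $U^c$.

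If $\varepsilon=0$, it follows that the pairs $(y_1,y_2)\in U\times U^c$ form a null set. If $\varepsilon>0$, it follows that
$$Q_1(x,y_1)Q_2(x,y_2)\le Q_1(x,y_2)Q_2(x,y_1)\quad\text{a.e. on }U\times U^c.$$
In both cases $Q_1(x,U)Q_2(x,U^c)\le Q_1(x,U^c)Q_2(x,U)$, that is, $Q_1(x,U)\le Q_2(x,U)$. Therefore
$$\int_U(\rho_1-\rho_2)=\int\big(\mu_1Q_1(x,U)-\mu_2Q_2(x,U)\big)dx\le\int(\mu_1-\mu_2)_+.\qquad∎$$

Call a convex $S\in C^1[0,\infty)\cap C^2(0,\infty)$ *$L$-admissible* if $S'$ is bounded and $A_S(r)\le Lr$. Define $f$ by $f(p(r))=S'(r)$. If $m>1$, extend $f$ by the constant $S'(0)$ to negative arguments. Then $f$ is nondecreasing and $L$-Lipschitz on $\mathbb R$, and
$$rf'(p(r))=A_S(r).$$

Let $\mu\in\mathcal P$, and let $(X,Y)$ have law $\mu(x)dx\,Q(x,dy)$ with $Q$ optimal. Put $V=(\pi(Y)-\pi(X))/\tau'$. Let $Z$ be independent of $(X,Y)$ and uniform on $\mathbb B$. For $\xi\in\mathbb B$, set
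$$a=\tau+\varepsilon+2\delta/\tau\le\tfrac12,\qquad \xi_Z=(1-2a)\xi+aZ.$$
Note that $|\xi_Z-\xi|\le6\eta$.

**Lemma 3 (discrete entropy inequality).** Let $S$ be $L$-admissible, let $\xi\in\mathbb B$, and let $\varphi\ge0$ be bounded and integrable. With $P=p(\rho(Y))$, $\Delta=C(\xi)-C(V)$ and $K=K(d)$,
$$\begin{aligned}\int\varphi\,\big(S(\rho)-S(\mu)\big)\le{}&\mathbb E\big[S'(\rho(Y))(\varphi(Y)-\varphi(X))\big]\\&+\int G_S(\rho(y))\big(\mathbb E\varphi(y-\tau\xi_Z)-\varphi(y)\big)dy\\&+\mathbb E\big[\varphi(X)\big(f(P)-f(P-\tau\Delta)\big)\big]+K\tau L\eta\int\varphi\mu.\end{aligned}\tag{6}$$

*Proof.* Take the competitor $Y'=X+\tau\xi_Z$. Since $2\delta\le a\tau$,
$$\frac{\pi(Y')-\pi(X)}{\tau'}=\frac\tau{\tau'}\big((1-2a)\xi+2aZ'\big)\quad\text{for some }Z'\in\mathbb B.$$
By convexity, $c(X,Y')\le C(\xi)+2a$. Given $X$, the point $Y'$ is uniform on a ball of radius $a\tau$, and its unconditional density is bounded. So Lemma 1 applies. It gives
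$$P-\tau\Delta\le p(\rho(Y'))+\tau E,\qquad E=2a+\varepsilon\log\Big(1+\frac{Q(X,Y')}{Q(X,Y)}\Big),$$
where $E=2a$ if $\varepsilon=0$.

By (4), $Q(x,\cdot)$ is supported in $B(x,2\tau)$. Thus for $\varepsilon>0$,
$$\mathbb E\Big[\frac{Q(X,Y')}{Q(X,Y)}\,\Big|\,X\Big]\le\frac{|B_{2\tau}|}{|B_{a\tau}|}=(2/a)^d.$$
Jensen's inequality and $a\ge\varepsilon$ yield $\mathbb E[E\mid X]\le K\eta$. Since $f$ is monotone and Lipschitz,
$$\mathbb E[\varphi(X)f(P-\tau\Delta)]\le\mathbb E\int\varphi(x)\mu(x)S'(\rho(x+\tau\xi_Z))\,dx+K\tau L\eta\int\varphi\mu.$$

Convexity of $S$ gives $\mu S'(r)\le S(\mu)+G_S(r)$. So the first term on the right is at most
$$\int\varphi S(\mu)+\int G_S(\rho(y))\,\mathbb E\varphi(y-\tau\xi_Z)\,dy.$$
Finally,
$$\int\varphi\,\big(S(\rho)+G_S(\rho)\big)=\mathbb E[\varphi(Y)f(P)]=\mathbb E\big[f(P)(\varphi(Y)-\varphi(X))\big]+\mathbb E[\varphi(X)f(P)].$$
Combining these relations proves (6). ∎

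## 3. An entropy for doubling variables

Fix $\lambda\ge1$ and put $W(r)=\lambda^2h''(r)/r=\lambda^2br^{m-3}$. The equation $g''=Wg$ on $(0,\infty)$ has positive convex solutions $g_\pm$ such that $g_+$ increases from $g_+(0)=0$ and $g_-$ decreases to $g_-(\infty)=0$. Explicitly:

* For $m=1$, they are multiples of $r^{1/2\pm\beta}$, with $\beta=\sqrt{\lambda^2+1/4}$.
* For $m>1$, they are multiples of $\sqrt r\,\mathrm I_\beta$ and $\sqrt r\,\mathrm K_\beta$. These are the modified Bessel functions of order $\beta=1/(m-1)$, evaluated at $2\beta\lambda\sqrt b\,r^{(m-1)/2}$.

Normalize them so that $g_+'g_--g_+g_-'=1$. Define
$$k(r,s)=g_+(r\wedge s)\,g_-(r\vee s),\qquad \Phi(r,s)=|r-s|+2k(r,s),$$
with $k=0$ if $rs=0$. Both functions are symmetric.

**Lemma 4.**

(a) We have $k(r,s)\le r\wedge s$ and $k(r,s)\le k(s,s)\le K\lambda^{-1}s^{(3-m)/2}$. In particular $\Phi\le r+s$.

(b) The function $\Phi(\cdot,s)$ is $2\lambda^2$-admissible, $|\Phi_r|\le1$, and
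$$A_{\Phi(\cdot,s)}(r)=A_{\Phi(r,\cdot)}(s)=2\lambda^2k(r,s)=:A(r,s).$$

(c) $|r\Phi_r+s\Phi_s-\Phi|\le2(m-1)k(s,s)$.

*Proof.* The cases with $rs=0$ are immediate. Fix $s>0$.

By convexity of $g_\pm$ and the normalization, $0\le k_r\le1$ for $r<s$ and $-1\le k_r\le0$ for $r>s$. Moreover $k_r$ jumps by $-1$ at $r=s$. This proves the first two bounds in (a). It also shows that $\Phi_r$ is continuous with values in $[-1,1]$, and that $\Phi_{rr}=2Wk$. Part (b) follows, and so does $\int Wk\,dr\le1$.

Let $k_0=k(s,s)\le s$. On $[s-k_0/2,s]$ we have $k\ge k_0/2$. Hence $\frac14k_0^2\min_{[s/2,s]}W\le1$, which completes (a).

For (c), put $N(r)=rk_r+sk_s-k$, so that $r\Phi_r+s\Phi_s-\Phi=2N$. For $r\ne s$,
$$N''-WN=(2W+rW')k=(m-1)Wk.$$
The function $N$ is continuous at $s$, and both one-sided derivatives there equal $sWk+sg_+'g_-'$. Hence $N\in C^2(0,\infty)$. Also $N\to0$ at $0$ and at $\infty$.

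The equation excludes a positive maximum of $N$. At a negative minimum it gives $N\ge-(m-1)k$. Therefore $-(m-1)k(s,s)\le N\le0$. ∎

Let $f_s$ be the function $f$ associated with $\Phi(\cdot,s)$. For $|\Delta|\le1$, define
$$\bar A(r,s,\Delta)=r\int_0^1f_s'\big(p(r)-\sigma\tau\Delta\big)\,d\sigma,$$
with $\bar A=0$ if $r=0$.

**Lemma 5.** We have $|\bar A-A|\le K\lambda^2r\min(1,\tau r^{1-m})$. If $m=1$, then $\Phi(\cdot,s)$ is $\lambda$-admissible, and $|\bar A-A|\le4\lambda\tau|\Delta|A$ provided $\lambda\tau\le1/2$.

*Proof.* We have $f_s'(p(r))=2\lambda^2k/r\in[0,2\lambda^2]$ and $|\partial_r(k/r)|\le2/r$. Thus $|f_s''(p(r))|\le4\lambda^2/(br^{m-1})$ almost everywhere. This gives the first bound if $m=1$, or if $m>1$ and $p(r)\ge2\tau$. In the remaining case, use $|\bar A-A|\le2\lambda^2r$.

For $m=1$ and $s>0$,
$$f_s'(\log s+z)=\frac{\lambda^2}{\beta}e^{-z/2-\beta|z|}\le\lambda.$$
The logarithm of this function is $2\lambda$-Lipschitz, which gives the last claim. ∎

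## 4. The basic error estimate

Let $u$ be an entropy solution with $u(0)=u_0\in\mathcal P$. The continuity equation and $|w|\le1$ give
$$\int u(t)=1,\qquad \int|x|u(t)\le\int|x|u_0+t.$$
Let $\chi\in\{0,1\}$ be such that, for all $S\in\mathcal S$ and $\xi\in\mathbb B$,
$$\partial_tS(u)+\operatorname{div}\big(S'(u)uw-G_S(u)\xi\big)\le A_S(u)\Big(C(\xi)-C(w)-\frac\chi2\big(C(\xi)-C(w)\big)^2\Big).\tag{7}$$
The choice $\chi=0$ is always allowed. By cutting off $S''$ and using dominated convergence, (7) extends to all admissible $S$. It also extends to test functions that decay exponentially in space together with their gradients.

Fix $T$ and $\ell\ge\sqrt\tau$. Let $\psi$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2/\ell^2})$. Then
$$|D^j\psi|\le K\ell^{-j}\psi\quad(j\le3),\qquad \psi(x+x')\le e^{|x'|/\ell}\psi(x).\tag{8}$$

Let $\nu^n_y$ be the conditional law of $V$ given $Y=y$ in step $n$. Where $\rho^n(y)=0$, take it to be the Dirac mass at $0$. For fixed $n$ and $t$, abbreviate
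$$r=\rho^n(y),\qquad s=u(t,z),\qquad w=w(t,z),\qquad \Delta=C(w)-C(v),$$
$$\psi_v=\psi(y-z-\tau v/2),\qquad \langle\,\cdot\,\rangle=\iiint\cdot\ \nu_y^n(dv)\,dy\,dz.$$
We write $\nabla\psi_v$ for $\nabla\psi$ at the same point. By (8), $\langle(r+s)\psi_v\rangle\le K$. Define
$$\begin{aligned}\omega&=\sup\big\{\|u(t',\cdot+x)-u(t)\|_1:\ |x|\le\ell,\ |t-t'|\le2\sqrt\tau,\ t,t'\le T+1\big\},\\ \kappa&=\sup_{t\le T+1}\int k(u(t,z),u(t,z))\,dz,\\ \Sigma&=\sup_{\tau\le n\tau\le T,\ t\le T+1}\Big\langle\psi_v\Big[(\bar A-A)\Delta+K_0\frac\tau\ell\bar A|\Delta|-\frac\chi2A\Delta^2\Big]\Big\rangle_+ .\end{aligned}$$

**Proposition 6.** There are constants $K_0=K_0(d)$ and $K=K(d,T)$ such that, if all the functions $\Phi(\cdot,s)$ are $L$-admissible, then
$$\max_{n\tau\le T}e_n\le K\Big(e_0+\omega+\kappa+\frac{(m-1)\kappa}\ell+\frac\eta\ell+L\eta+\Sigma\Big).\tag{9}$$

*Proof.* Put
$$I_n(t)=\iint\Phi(r,s)\,\psi(y-z+\tau w/2)\,dy\,dz,\qquad J_n(t)=\langle\Phi\psi_v\rangle.$$
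The two half-step shifts will remove a second-order Taylor term.

By (8), both quantities agree with $\iint\Phi\,\psi(y-z)\,dy\,dz$ up to a factor between $e^{-\tau/\ell}$ and $e^{\tau/\ell}$. Also $|r-s|\le\Phi\le|r-s|+2k(s,s)$. For $t\in[n\tau,n\tau+2\sqrt\tau]$ and all $x$,
$$\|u(t,\cdot+x)-u(n\tau)\|_1\le(1+|x|/\ell)\,\omega.$$
Consequently, for such $t$,
$$e_n\le K(I_n+\omega),\qquad I_n+J_n\le K(e_n+\omega+\kappa),\qquad|I_n-J_n|\le K\frac\tau\ell J_n.\tag{10}$$

*Step 1: the discrete inequality.* Fix $(t,z)$. Apply Lemma 3 to step $n$ with
$$S=\Phi(\cdot,s),\qquad \xi=w,\qquad \varphi(y)=\psi(y-z+\tau w/2).$$
In the first two terms on the right of (6), replace $X$ by $Y-\tau V$ and $\xi_Z$ by $w$. We have $|G_S|\le2r+s$. By (4) and (8), the error after integration in $z$ is at most $K\tau\eta/\ell$. The integrand of these two terms becomes
$$r\Phi_r\big(\varphi(y-\tau w)-\varphi(y-\tau v)\big)+\Phi\big(\varphi(y)-\varphi(y-\tau w)\big).$$
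The first difference is centred at $y-z-\tau v/2$. Taylor's formula and (8) give
$$\begin{aligned}\varphi(y-\tau w)-\varphi(y-\tau v)&=\tau(v-w)\cdot\nabla\psi_v+O(\tau^3/\ell^3)\psi_v,\\ \varphi(y)-\varphi(y-\tau w)&=\tau w\cdot\nabla\psi_v+O(\tau^2/\ell^2)\psi_v.\end{aligned}$$
In the third term of (6), we use $|\varphi(X)-\psi_v|\le K_0(\tau/\ell)\psi_v$, which defines $K_0$. Integrate in $z$ and use $\tau\le\ell^2$:
$$\begin{aligned}I_n-I_{n-1}\le{}&\tau\Big\langle\big(r\Phi_r(v-w)+\Phi w\big)\cdot\nabla\psi_v+\psi_v\bar A\Big(\Delta+K_0\frac\tau\ell|\Delta|\Big)\Big\rangle\\&+K\tau\Big(J_n+\frac\eta\ell+L\eta\Big).\end{aligned}\tag{11}$$

*Step 2: the continuous inequality.* Choose a smooth probability density $\theta$ with compact support in $(0,\sqrt\tau)$, such that $\|\theta'\|_1\le K/\sqrt\tau$ and $\|\theta''\|_1\le K/\tau$. Put $\theta_n(t)=\theta(t-n\tau)$.

Fix $(y,v)$. Apply (7) in the variables $(t,z)$, with $S=\Phi(r,\cdot)$, $\xi=v$, and test function $\theta_n\psi_v$. Then integrate against $\nu_y^n(dv)\,dy$. By Lemma 4(b),
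$$0\le\int\theta_n'J_n\,dt+\int\theta_n\Big\langle\big(s\Phi_s(v-w)-\Phi v\big)\cdot\nabla\psi_v-\psi_vA\Big(\Delta+\frac\chi2\Delta^2\Big)\Big\rangle dt.\tag{12}$$

*Step 3: cancellation.* Integrate (11) against $\theta_n$, and add $\tau$ times (12). The flux terms combine to
$$\big\langle(r\Phi_r+s\Phi_s-\Phi)(v-w)\cdot\nabla\psi_v\big\rangle\le K(m-1)\kappa/\ell,$$
by Lemma 4(c). The terms containing $A$ and $\bar A$ together contribute at most $\Sigma$. Let $R$ denote the sum of the last four terms in (9). We obtain
$$\begin{aligned}\int\theta_{n+1}I_n-\int\theta_nI_{n-1}\le{}&\int(\theta_{n+1}-\theta_n+\tau\theta_n')I_n+\tau\int\theta_n'(J_n-I_n)\\&+K\tau\int\theta_nJ_n+K\tau R.\end{aligned}$$
All the weights are supported in $[n\tau,n\tau+2\sqrt\tau]$. Moreover,
$$\|\theta_{n+1}-\theta_n+\tau\theta_n'\|_1\le K\tau,\qquad \frac\tau\ell\|\theta_n'\|_1\le K.$$
By (10), the right side is therefore at most $K\tau(e_n+\omega+\kappa+R)$. Sum over $n$, and use (10) at both ends. Since $e_n\le2$, this gives
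$$e_n\le K(e_0+\omega+\kappa+R+\tau)+K\tau\sum_{j<n}e_j.$$
We may assume $L\ge1$. Indeed, if $m=1$ then $f_s'(\log s)=\lambda^2/\beta\ge\frac12$, and if $m>1$ then $k(s,s)/s\to1$ as $s\to0$, so $L\ge\frac12$ in all cases. Hence $\tau\le R$, and the discrete Gronwall inequality proves (9). ∎

We record two further bounds. Lemmas 4(a) and 5 imply, for any $\gamma,\gamma'\in(0,1]$,
$$\begin{aligned}\kappa&\le K\lambda^{-\gamma'}\sup_{t\le T+1}\int_{\{u>0\}}u^{1-\gamma'(m-1)/2},\\ \Sigma&\le K\lambda^2\Big(\frac{\kappa\tau}\ell+\tau^\gamma\sup_{n\tau\le T}\int_{\{\rho^n>0\}}(\rho^n)^{1-\gamma(m-1)}\Big).\end{aligned}\tag{13}$$

For $g\in BV$, we also have
$$\|\Pi g-g\|_1\le K\delta\,\mathrm{TV}(g).\tag{14}$$
To see this, let $g_\delta$ be a mollification at scale $\delta$. Then $\|g-g_\delta\|_1\le\delta\,\mathrm{TV}(g)$ and
$$|\Pi g_\delta-g_\delta|(x)\le K\delta^{1-d}|Dg|(B(x,2\delta)).$$
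Integrate in $x$, and use that $\Pi$ is an $L^1$ contraction. By density, (14) also shows that $e_0\to0$ as $\delta\to0$ for every $u_0\in L^1$.

## 5. Proof of Theorem A

**Existence.** Run the scheme with $\varepsilon=\delta=0$. It commutes with translations, so Lemma 2 gives
$$\|\rho^n(\cdot+x)-\rho^n\|_1\le\|u_0(\cdot+x)-u_0\|_1.$$
First moments are bounded for $n\tau\le T$. Hence these iterates lie in a fixed compact subset of $L^1$. In addition,
$$\Big|\int\varphi\,(\rho^n-\rho^j)\Big|\le|n-j|\,\tau\operatorname{Lip}\varphi.$$
By the Arzelà–Ascoli argument, the piecewise constant interpolants $\rho_\tau$ converge along a subsequence, in $L^1$ and locally uniformly in time. The limit $u$ belongs to $C([0,\infty);L^1)$ and satisfies $u(0)=u_0$.

Put $w_\tau(t,y)=\int v\,\nu_y^n(dv)$ for $t\in((n-1)\tau,n\tau]$. Along a further subsequence, $w_\tau$ converges weakly-$*$ to a field $w$ with values in $\mathbb B$.

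For $S\in\mathcal S$, the function $f'$ is uniformly continuous. For $0\le\varphi\in C_c^\infty$, Lemma 3 and Jensen's inequality for $C$ therefore give
$$\int\varphi\,\frac{S(\rho^n)-S(\rho^{n-1})}\tau\le\int\big(S'(\rho^n)\rho^nw_\tau-G_S(\rho^n)\xi\big)\cdot\nabla\varphi+\int\varphi A_S(\rho^n)\big(C(\xi)-C(w_\tau)\big)+o(1),$$
uniformly in $n$. Take $\varphi=\varphi(n\tau,\cdot)$, multiply by $\tau$, and sum by parts. Strong convergence of $\rho_\tau$ and weak lower semicontinuity of $w\mapsto\iint\varphi A_S(u)C(w)$ yield (3).

**Convergence and uniqueness.** Let $u$ be any entropy solution with datum $u_0$. Hölder's inequality gives
$$\int g^\sigma\le K\Big(\int(1+|x|)g\Big)^\sigma\qquad\text{for }\frac d{d+1}<\sigma\le1.$$
Choose $\gamma=\gamma'$ small enough that both exponents in (13) lie in this range. Then
$$\kappa\le K\lambda^{-\gamma},\qquad \Sigma\le K\lambda^2(\tau/\ell+\tau^\gamma).$$
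Apply (9) with $\chi=0$ and $L=2\lambda^2$. Let first $\eta\to0$, then $\lambda\to\infty$, and finally $\ell\to0$. Since $u\in C([0,T+1];L^1)$, the right side tends to zero. This proves (ii). Every entropy solution is thus the limit of the same scheme, which proves (i).

**Consequences.** By Lemma 2, the solution map is an $L^1$ contraction. Applying this to translates in space and time gives
$$\mathrm{TV}(u(t))\le\mathrm{TV}(u_0),\qquad \|u(t+\sigma)-u(t)\|_1\le\|u(\sigma)-u_0\|_1.\tag{15}$$
The scheme with $\delta=0$ shows that $\operatorname{supp}u(t)\subset\operatorname{supp}u_0+t\mathbb B$.

If $u_0\le M$, take $\xi=0$ in (3), with $S\ge0$ vanishing exactly on $[0,M]$. Then $\int S(u(t))$ is nonincreasing, so $u\le M$.

**Identification of the velocity.** Let $u_0\in L^\infty\cap BV$. Then $u$ is bounded, and its spatial derivative is a Radon measure in space-time. Write its Lebesgue decomposition as $Du=\nabla u\,dt\,dx+D^su$, and put $\nabla p=h''(u)\nabla u$ on $\{u>0\}$.

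Let $\mathcal M\ge0$ be the right side of (3) minus the left side. Denote space-time mollifications by a subscript $j$. The mollified continuity equation gives, in distributions,
$$\mathcal M=A_S(u)\big(C(\xi)-C(w)\big)+\lim_jS''(u_j)\big(u_j\xi-(uw)_j\big)\cdot\nabla u_j.$$
The factor multiplying $\nabla u_j$ is bounded and converges almost everywhere. Split $\nabla u_j=(\nabla u)_j+(D^su)_j$. The contribution of the first part converges in $L^1_{\rm loc}$. That of the second converges to a measure dominated by a multiple of $|D^su|$, hence singular. So the absolutely continuous part of $\mathcal M$ has density
$$A_S(u)\big[C(\xi)-C(w)+\nabla p\cdot(\xi-w)\big].\tag{16}$$
This density is nonnegative. Using countably many $S$ and $\xi$, we conclude that $w$ minimizes $v\mapsto C(v)+v\cdot\nabla p$ a.e. on $\{u>0\}$. That is, $w\in\partial C^*(-\nabla p)$.

**Agreement with the solutions of Andreu–Caselles–Mazón.** Let $C$ be relativistic. We use only the following parts of their definition [1, 2, 11].

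* The function $u$ belongs to $C([0,T];L^1)$, and its truncations between positive levels are BV in space, locally integrably in time.
* The continuity equation holds with $w=-\nabla p/\sqrt{1+|\nabla p|^2}$.
* If $0<r_1<r_2$, $S''=1_{(r_1,r_2)}$ and $S(0)=S'(0)=0$, then
$$\partial_tS(u)+\operatorname{div}(S'(u)uw)\le uS''(u)\,w\cdot\nabla u-|D^sG_S(u)|.$$

The last item is their entropy inequality for a pair of truncations. One truncation is $S'$, the other is a positive constant on $[r_1/2,\infty)$, and the nonnegative dissipation term of the latter is discarded.

Subtract $\xi\cdot DG_S(u)$ from both sides. Since $|\xi|\le1$, the right side is then at most
$$A_S(u)\,\nabla p\cdot(w-\xi)\le A_S(u)\big(C(\xi)-C(w)\big).$$
This is (3) for these $S$. Inequality (3) is linear in $S$, and for $S\in\mathcal S$ the function $S''=\int_0^\infty1_{\{S''>\sigma\}}d\sigma$ is a superposition of indicators of open intervals. Hence (3) holds for all $S\in\mathcal S$. Uniqueness completes the proof of (iii). ∎

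## 6. Proof of Theorem B

By (14) and (15),
$$e_0+\omega\le K(\delta+\ell)\,\mathrm{TV}(u_0)+2\sup_{t\le\sqrt\tau}\|u(t)-u_0\|_1.\tag{17}$$
Mollifying the continuity equation at spatial scale $\sigma$ gives
$$\|u(t)-u_0\|_1\le2\sigma\,\mathrm{TV}(u_0)+Kt/\sigma.$$
Taking $\sigma=\sqrt t$ shows that the last term in (17) is $O(\tau^{1/4})$.

If $u_0=1_D/|D|$ for a bounded Lipschitz domain $D$, the maximum principle and the support bound give
$$\|u(t)-u_0\|_1=2\int(u(t)-u_0)_+\le\frac{2\,|(\overline D+t\mathbb B)\setminus D|}{|D|}=O(t)\qquad(t\to0).$$
By (15), $u$ is then Lipschitz in time.

**Part (i).** Put $w_0=\sqrt{1-|w|^2}$ and $\xi_0=\sqrt{1-|\xi|^2}$. On $\{u>0\}$ we have $w_0>0$ and $\nabla p=-w/w_0$. So the bracket in (16) equals
$$\frac{1-w_0\xi_0-w\cdot\xi}{w_0}=\frac{(w_0-\xi_0)^2+|w-\xi|^2}{2w_0}\ge\frac12\big(C(\xi)-C(w)\big)^2.$$
A nonnegative measure dominates its absolutely continuous part. Hence (7) holds with $\chi=1$.

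Since $e_n\le2$, we may assume $\eta\le1/256$. Choose $\ell=\sqrt\eta$ and $\lambda=1/\sqrt\eta$, so that $\lambda\tau\le1/16$. Lemma 5 allows $L=\lambda$ and gives $|\bar A-A|\le|\Delta|A/4$. The square bracket in $\Sigma$ is therefore at most
$$A\Big(2K_0\frac\tau\ell|\Delta|-\frac{\Delta^2}4\Big)\le4K_0^2\frac{\tau^2}{\ell^2}\,\lambda r.$$
Thus $\Sigma\le K\sqrt\eta$. Also $\kappa\le K/\lambda=K\sqrt\eta$, and $m-1=0$. Inserting these bounds and (17) into (9) proves (i).

**Part (ii).** Take $\chi=0$ and $L=2\lambda^2$. By (17), $e_0+\omega\le K(\delta+\ell+\eta^{1/4})$.

If $m=1$, choose $\gamma=\gamma'=1$ in (13) and $\ell=1/\lambda=\eta^{1/4}$. Every term in (9) is then $O(\eta^{1/4})$.

If $m>1$, choose
$$\gamma=\min\Big(1,\frac1{m-1}\Big),\qquad\gamma'=\min\Big(1,\frac2{m-1}\Big).$$
Then $\alpha=\gamma\gamma'/(4+\gamma')\le1/5$. The exponents in (13) lie in $[0,1]$ and the supports are uniformly bounded, so the integrals there are bounded.

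Take $\ell=\eta^\alpha$ and $\lambda=\ell^{-2/\gamma'}$. Then $\kappa\le K\ell^2$ and
$$L\eta+\Sigma\le K\lambda^2\eta^\gamma=K\eta^\alpha.$$
Every term in (9) is $O(\eta^\alpha)$. ∎

## 7. Proof of Theorem C

We compare the speeds at which the equation and the scheme transport exponential profiles. Let $\mathbf e$ be the first coordinate vector. Fix $q>0$, and take
$$u_0=Me^{-qx_1}1_{\mathbb B}\in\mathcal P,\qquad a_*(q)=\frac q{\sqrt{1+q^2}}.$$

**Step 1: the equation.** We claim that, for smooth $\varphi\ge0$ supported in the interior of $\mathbb B$,
$$\lim_{t\downarrow0}\frac1t\int\varphi\,(u(t)-u_0)=q\,a_*(q)\int\varphi u_0.\tag{18}$$

Let $\bar w$ be a weak-$*$ limit point of $t^{-1}\int_0^tw$ as $t\downarrow0$. Let $\xi=a_*(q)\mathbf e$, which is the unique minimizer of $C(v)-qv_1$. Choose $S\in\mathcal S$ with $S''>0$ on $u_0(\mathbb B)$. By convexity and the continuity equation,
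$$\int\varphi\,\big(S(u(t))-S(u_0)\big)\ge\int\varphi S'(u_0)(u(t)-u_0)=\int_0^t\!\!\int uw\cdot\nabla\big(\varphi S'(u_0)\big).$$
Bound the left side from above by (3), divide by $t$, and pass to the limit. We use that $u(t)\to u_0$ in $L^1$, that $C$ is convex, and that inside $\mathbb B$
$$\nabla G_S(u_0)=u_0S''(u_0)\nabla u_0=-qA_S(u_0)\mathbf e.$$
The result is
$$\int\varphi A_S(u_0)\big[(C(\bar w)-q\bar w_1)-(C(\xi)-q\xi_1)\big]\le0.$$
Hence $\bar w=\xi$ a.e. in $\mathbb B$. The continuity equation now shows that the limit in (18) is $\int u_0\,\xi\cdot\nabla\varphi$, which proves the claim.

**Step 2: the scheme.** Let $\zeta_j\tau_j$ be the side length of the cubes. Let $\sigma_j$ be the uniform probability measure on $\zeta_j\mathbb Z^d\cap\mathbb B$, or on $\mathbb B$ if $\zeta_j=0$. For $\varepsilon_j>0$, put
$$H_j(q)=\varepsilon_j\log\int e^{(qv_1-C(v))/\varepsilon_j}d\sigma_j,\qquad d\sigma_j^q=e^{(qv_1-C(v)-H_j(q))/\varepsilon_j}d\sigma_j.$$
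For $\varepsilon_j=0$, let $H_j(q)$ be the maximum of $qv_1-C(v)$ on $\operatorname{supp}\sigma_j$, and let $\sigma_j^q$ be the Dirac mass at a maximizer. In both cases $H_j$ is convex and
$$a_j(q):=\int v_1\,d\sigma_j^q\in\partial H_j(q).$$

Define
$$\bar\rho^{\,n}(x)=Me^{q\delta_j}\Lambda^ne^{-q\pi(x)_1},\qquad \Lambda=\int e^{\tau_jqv_1}d\sigma_j^q=1+\tau_jq\,a_j(q)+O(\tau_j^2).$$
Let $\bar Q$ be the kernel that draws $v$ from $\sigma_j^q$ and sends $x$ to $x+\tau_jv$. If there is a mesh, it then spreads the mass uniformly over the arrival cell.

This kernel maps $\bar\rho^{\,n-1}$ to $\bar\rho^{\,n}$. The associated function $\bar F(x,\cdot)$ is minimal $\bar Q(x,\cdot)$-almost everywhere. For $\varepsilon_j>0$ it is in fact constant on $\{c(x,\cdot)<\infty\}$.

We show by induction that $\rho^n\le\bar\rho^{\,n}$. This holds for $n=0$. If it holds for $n-1$, then $\rho^{n-1}$ is bounded and compactly supported, so $\mathcal J_{\rho^{n-1}}(\bar Q)<\infty$. Both inequalities (5) then hold: the first by Lemma 1, and the second by the minimality of $\bar F$. The rest of the proof of Lemma 2 gives $\rho^n\le\bar\rho^{\,n}$.

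The assumed convergence now implies
$$u(t)\le\exp\big(tq\liminf_ja_j(q)\big)\,u_0\quad\text{in }\mathbb B.$$
By (18), $\liminf_ja_j(q)\ge a_*(q)$ for every $q>0$. Since $|a_j|\le1$, Fatou's lemma yields
$$\liminf_j\big(H_j(q)-H_j(0)\big)\ge\sqrt{1+q^2}-1\qquad\text{for all }q>0.\tag{19}$$

**Step 3: excluding the other regimes.** Suppose that along a subsequence
$$(\varepsilon_j,\zeta_j)\to(\varepsilon,\zeta)\in[0,\infty]^2\setminus\{(0,0)\}.$$

*Case $\varepsilon=0$, $\zeta>0$.* Fix $0<q<\zeta/2$. On the lattice, $C(v)\ge|v|^2/2\ge\zeta_j|v|/2$, so $H_j(q)\le0$ for large $j$. The masses $\sigma_j(\{0\})$ are bounded below, so $H_j(0)\to0$. This contradicts (19).

*Case $\varepsilon=\infty$.* By the symmetry of $\sigma_j^0$,
$$H_j(q)-H_j(0)=\varepsilon_j\log\int\cosh(qv_1/\varepsilon_j)\,d\sigma_j^0\le\frac{q^2}{2\varepsilon_j}\to0.$$
This again contradicts (19).

*Case $0<\varepsilon<\infty$.* Along a further subsequence, $\sigma_j$ converges weakly to a probability measure $\sigma$. It is uniform either on $\mathbb B$ or on a finite set containing $0$. In both cases $\sigma(\{\mathbf e\})\le\sigma(\{0\})$. Hence
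$$\mathcal Z:=\int e^{-C/\varepsilon}d\sigma>\sigma(\{\mathbf e\}).$$
Since $C(\mathbf e)=1$,
$$\lim_{q\to\infty}\lim_j\big(H_j(q)-H_j(0)-q\big)=-1+\varepsilon\log\frac{\sigma(\{\mathbf e\})}{\mathcal Z}<-1.$$
But (19) requires this limit to be at least $-1$.

All cases are impossible. Therefore $\varepsilon_j\to0$ and $\delta_j/\tau_j=\sqrt d\,\zeta_j\to0$. ∎
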